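# Sharp Conditions against Cycling in Robust Adaptive Routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study adaptive routing on a graph with random arc costs, with known or ambiguous distributions, when the traveler maximizes the expectation of a risk function of the remaining budget. Flajolet, Blandin and Jaillet gave sufficient conditions on the risk function under which optimal strategies eventually follow a shortest-path tree, and so cannot cycle indefinitely. We give necessary and sufficient conditions. Among all eventually monotone risk functions, with no continuity or concavity assumption, we determine those that rule out infinite cycling, those that rule out loops after a large overrun, and those that lead to a fixed tree. The answers are the same for the nominal and the distributionally robust problems.

## 1. Introduction

### 1.1. Motivation

A traveler who cares about overrunning a budget may find it optimal to return to a node already visited. For some risk functions $f$, the number of returns has no deterministic bound. The routing problem then has no finite horizon, and label-setting algorithms have no place to start.

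The two theorems of Flajolet, Blandin and Jaillet (2014), henceforth FBJ, exclude this behavior for the nominal and the robust problem respectively. Apart from the case where $f$ vanishes on a half-line, they assume that near $-\infty$ either

- (a) $f$ is increasing, concave and $C^2$, with $f''/f'\to0$, or
- (b) $f$ is $C^1$ and $f'$ has a finite positive limit.

They conclude that, once enough has been spent, optimal strategies follow the shortest-path tree for the (worst-case) mean costs. Hence there are no loops from then on, and hence there is no infinite cycling. FBJ leave other risk functions to case-by-case arguments. We find the exact range of validity of each of these three conclusions.

### 1.2. Related Work

Earlier results bear on the question in three ways.

- **Eventually stationary strategies.** FBJ is the closest work, and we know of no later extension of its theorems. FBJ also note that exponential risk functions lead to other trees, and they give one increasing $f$ with infinite cycling. We borrow two of their ideas: comparing an optimal strategy with a shortest path through reduced costs, and creating loops with arcs that are cheap except for a rare delay. For Markov decision processes, Liu and Koenig (2005, 2006) treat one-switch utilities and piecewise linear utilities with exponential tails. Baier et al. (2017) and Piribauer et al. (2022) prove eventual stationarity for two other specific objectives.
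- **Constant absolute risk aversion (CARA).** The only translation-invariant expected-utility preferences are the linear and exponential ones. This goes back to Nagumo (1930). Cominetti and Torrico (2016) develop its consequences for route choice. Our Lemma 3 is a local form of this classical fact.
- **Turnpikes and regular variation.** Huberman and Ross (1983) relate portfolio turnpikes to regular variation of marginal utility. Our Theorem 3 is in the same spirit. The conditions in Theorem 1 are of a different kind, since they constrain $f$ only along sparse sequences.

### 1.3. Contributions

1. We characterize the eventually monotone risk functions that rule out infinite cycling (Theorem 1). For every other such function, we build a single nominal instance in which all optimal strategies cycle. For concave $f$, cycling is possible only if the loss grows at an exponential rate, and it does occur for some such $f$.
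2. We characterize the eventual absence of loops (Theorem 2) and the existence of a fixed limiting tree (Theorem 3). For the mean-cost tree of FBJ, we obtain a characterization among all Borel risk functions (Proposition 2).

Section 2 sets up the model, Section 3 states the theorems, and Section 4 varies the assumptions. All proofs are in the appendices.

**Notations.** For a function $u$, we write $u[a,b]=u(b)-u(a)$. For $\lambda\in\mathbb R$, we set $e_\lambda(t)=\int_0^te^{\lambda v}\,dv$. We write $a\wedge b=\min(a,b)$.

## 2. Problem Formulation

### 2.1. Nominal and distributionally robust problems

An *instance* has a finite directed graph $(\mathcal V,\mathcal A)$ and a destination $d$, reachable from every node, where the trip ends. Each arc $(i,j)$ has a nonempty, weakly closed set $\mathcal P_{ij}$ of probability measures on an interval $[\delta^{\inf},\delta^{\sup}]\subset(0,\infty)$. The instance is *nominal* if all these sets are singletons.

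The traveler uses a history-dependent, possibly randomized strategy $\pi$. Whenever an arc $(i,j)$ is chosen, a policy $\nu$ of nature selects a distribution in $\mathcal P_{ij}$ as a function of the history, and the cost is drawn from it. With budget $T$ and total cost $X_\pi$, the traveler maximizes $\inf_\nu\mathbb E_\nu[f(T-X_\pi)]$.

**Assumption 1.** The function $f$ is non-decreasing on some half-line $(-\infty,T_1]$, and it is not constant on any half-line $(-\infty,t]$.

Both (a) and (b) imply Assumption 1. If $f$ is constant near $-\infty$, all strategies are eventually equivalent and there is nothing to study.

Only boundedly many arcs are crossed before the remaining budget drops below $T_1$. We therefore start from states $(i,x)$, where $i$ is a node and the *overrun* $x\ge0$ means a remaining budget of $T_1-x$. Define the non-decreasing *loss*
$$g(x)=-f(T_1-x).$$
A trip that never ends has loss $g(\infty)=\lim_{x\to\infty}g(x)$. The problem becomes
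$$\inf_\pi\sup_\nu\ \mathbb E_\nu[g(x+X_\pi)].\tag{1}$$

As in FBJ, optimal strategies obey Bellman's principle. That is, a strategy is *optimal* if, under every $\nu$, almost surely at every step its continuation solves (1) from the current state.

In a nominal instance, charging $g[x,x+c]$ for an arc of cost $c$ turns (1) into a Borel Markov decision process with non-negative costs and finitely many actions. Such a process has an optimal stationary policy (Strauch 1966; Bertsekas and Shreve 1978, Chapter 9). So optimal strategies exist in nominal instances, and they are exactly the strategies that minimize the expected loss at departure.

In FBJ, nature sees the history only through the cost spent so far. For deterministic strategies, our proofs apply unchanged to that convention: the lower bounds use fixed distributions, and the upper bounds hold against every $\nu$.

### 2.2. Risk-adjusted shortest-path trees

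For real $\lambda$, let $\mathrm{CE}_\lambda(p)=e_\lambda^{-1}(\int e_\lambda\,dp)$ be the certainty equivalent of $p$. Thus $\mathrm{CE}_0$ is the mean. Let $\mathrm{CE}_{-\infty}(p)$ and $\mathrm{CE}_{+\infty}(p)$ be the smallest and largest points of the support of $p$.

Given $\lambda\in[-\infty,\infty]$, define
$$w_{ij}=\sup_{p\in\mathcal P_{ij}}\mathrm{CE}_\lambda(p),\qquad r_{ij}=w_{ij}+M_j-M_i\ge0,$$
where $M_i$ is the distance from $i$ to $d$ for the weights $w$. The arcs with $r_{ij}=0$ form an acyclic subgraph $\mathcal T_\lambda$, which we call a tree even when there are ties. The tree of FBJ is $\mathcal T_0$.

Put $\Lambda=|\mathcal V|\,\delta^{\sup}$. A simple path costs at most $\Lambda-\delta^{\sup}$, and $M_i+r_{ij}\le\Lambda$.

## 3. Characterization of optimal policies

Assumption 1 is in force throughout this section.

### 3.1. Infinite cycling

Two features of the loss can force a trip to end. The first is a long stretch on which the attitude to risk is nearly constant. For $a<b<c$, let
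$$\theta_x(a,b,c)=\frac{g[x+a,x+b]}{g[x+a,x+c]}.$$

**Definition 1.** Let $\lambda\in[-\infty,\infty]$. A sequence $x_n\to\infty$ is a *$\lambda$-sequence* if, for all $0<a<b<c$, the ratio $\theta_{x_n}(a,b,c)$ is defined for large $n$ and
$$\theta_{x_n}(a,b,c)\to\frac{e_\lambda(b-a)}{e_\lambda(c-a)}.\tag{2}$$
The limit is read as $1$ for $\lambda=-\infty$ and as $0$ for $\lambda=+\infty$. A *CARA sequence* is a $\lambda$-sequence for some $\lambda$.

For smooth $g$ with $g'>0$, it suffices that $(g''/g')(x_n+t)\to\lambda$ locally uniformly in $t$.

The second feature is a rise in the loss that dwarfs the preceding ones. Let
$$\rho_L(y,h)=\frac{g[y,y+h]}{g[y-L,y]},$$
with the value $+\infty$ whenever the denominator vanishes.

**Definition 2.** The loss $g$ *has barriers* if, for all $L,C,\sigma>0$, there are $\eta\in(0,\sigma)$ and $y_n\to\infty$ such that
$$\rho_L(y_n,\eta)\to\infty\qquad\text{and}\qquad\rho_L(y_n+2\eta,\sigma)>C\ \text{ for all }n.\tag{3}$$

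The first condition makes the traveler keep the worst-case arrival essentially before $y_n$. A cost distribution with a very thin tail can still push it slightly past $y_n$. The second condition ensures that detours remain unattractive after such an accident.

**Theorem 1.**

*Case 1: Suppose that $g$ has a CARA sequence or has barriers. Then, for every instance and initial state, there is $N$ such that every optimal strategy almost surely reaches $d$ within $N$ arcs, whatever nature does.*

*Case 2: Otherwise, there are a nominal instance and an initial state from which every optimal strategy, for every $N$, crosses more than $N$ arcs with positive probability.*

The proof is in Appendix B. In Case 2, any prescribed initial budget can be accommodated by prefixing an arc of large deterministic cost.

For risk-averse travelers the criterion takes a simpler form. Write $g'$ for the right derivative.

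**Corollary 1.** *Suppose that $f$ is concave on $(-\infty,T_1]$. Then Case 1 holds if and only if one of the following does:*

- *$\limsup_{x\to\infty}g'(x+1)/g'(x)=\infty$;*
- *there are $\lambda\ge0$ and $x_n\to\infty$ with $g'(x_n+t)/g'(x_n)\to e^{\lambda t}$ for all $t>0$.*

*In particular, Case 1 holds if $\liminf x^{-1}\log g(x)=0$ or $\limsup x^{-1}\log g(x)=\infty$.*

The proof is in Appendix E.

### 3.2. Loops and shortest-path trees

An instance is *eventually loop-free* if, from every state $(i,x)$ with $x$ large enough, optimal strategies almost surely visit no node twice. It *eventually follows* a subgraph if, from every such state, they almost surely use only arcs of that subgraph.

**Theorem 2.** *All instances are eventually loop-free if and only if every sequence $x_n\to\infty$ has a CARA subsequence. If this condition fails, there is a nominal counterexample with three nodes.*

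**Theorem 3.** *Let $\lambda\in[-\infty,\infty]$. All instances eventually follow $\mathcal T_\lambda$ if and only if every sequence $x_n\to\infty$ is a $\lambda$-sequence. If no $\lambda$ has this property, some nominal instance with three nodes does not eventually follow any acyclic subgraph.*

The proofs are in Appendices C and D.

Under (a) or (b), $g'(x+t)/g'(x)\to1$ locally uniformly in $t$. So Theorem 3 with $\lambda=0$ contains the theorems of FBJ.

**Example 1.** The table shows which conclusions hold for all instances. None of these losses satisfies (a) or (b). The entries are verified in Appendix E.

| Loss $g(x)$ | Fixed tree | Eventually loop-free | No infinite cycling |
|---|---|---|---|
| $\sqrt x$, $\ \log(1+x)$, $\ x/(1+x)$ | $\mathcal T_0$ | yes | yes |
| $xe^x$ | $\mathcal T_1$ | yes | yes |
| $e^{x^2}$ | $\mathcal T_{+\infty}$ | yes | yes |
| $g'>0$, $\ g''/g'=\sin\log(1+x)$ | none | yes | yes |
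| $x+\lfloor\sqrt x\rfloor$ | none | no | yes |
| $e^x(3+\sin x)$, $\ \lfloor x\rfloor$, $\ \lfloor x\rfloor!$ | none | no | no |

The loss $e^x(3+\sin x)$ corresponds to an increasing, strictly concave, analytic $f$. Risk aversion alone therefore does not prevent cycling. Fast growth alone does not prevent it either: $\lfloor x\rfloor!$ allows cycling, although its piecewise linear interpolation does not, by Corollary 1.

## 4. Extensions

### 4.1. Finitely supported costs

Finitely supported distributions have no thin tails, and the second condition in (3) becomes unnecessary.

**Proposition 1.** *Restrict attention to nominal instances with finitely supported costs. Then Theorem 1 holds with "has barriers" replaced by "satisfies $\limsup_{y\to\infty}\rho_L(y,1)=\infty$ for every $L>0$".*

### 4.2. Relaxing Assumption 1

For the mean-cost tree, monotonicity can be dropped.

**Proposition 2.** *Let $g:[0,\infty)\to\mathbb R$ be any Borel function, and set $g(\infty)=\limsup_{x\to\infty}g(x)$. All instances eventually follow $\mathcal T_0$ if and only if $g[x,x+1]>0$ for large $x$ and*
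$$\lim_{x\to\infty}\frac{g[x,x+t]}{g[x,x+1]}=t\qquad\text{for every }t>0.\tag{4}$$

Condition (4) says that $g\circ\log$ belongs to de Haan's class $\Pi$. Both propositions are proved in Appendix F. We do not characterize infinite cycling for risk functions that are not eventually monotone.

---

# Supplement: Omitted Proofs

When a sequence $(x_n)$ is fixed, we abbreviate $g_n[a,b]=g[x_n+a,x_n+b]$. We use Helly's selection theorem in this form: a pointwise bounded sequence of non-decreasing functions on an interval has a pointwise convergent subsequence.

## Appendix A. Preliminary lemmas

Call an arc $(i,j)$ *competitive at $x$* if some strategy $\pi$ that starts with $(i,j)$ satisfies
$$\mathbb E_{\mathbf p}[g(x+X_\pi)]\le\sup_\nu\mathbb E_\nu[g(x+X_P)]\tag{5}$$
for every path $P$ from $i$ to $d$ and every fixed choice $\mathbf p\in\prod_{a\in\mathcal A}\mathcal P_a$.

Optimal strategies almost surely use only competitive arcs. Indeed, nature sees the chosen arc, so the worst-case loss of a randomized move is the average of the worst-case losses of its outcomes. Each outcome of positive probability must therefore be optimal.

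**Lemma 1.** *Use the weights for $\lambda=+\infty$. For every $\epsilon>0$ there is $Q(\epsilon)\ge1$ such that, if $(i,j)$ is competitive at $x$ and $r_{ij}\ge\epsilon$, then*
$$g[x,x+M_i+r_{ij}-\epsilon]\le Q(\epsilon)\,g[x,x+M_i].$$
*In a nominal instance with finitely supported costs, this also holds for $\epsilon=0$.*

*Proof.* For each arc $a$, choose $p_a\in\mathcal P_a$ with positive mass on $[(1-\epsilon/\Lambda)w_a,\infty)$. In the finitely supported case this is possible with $\epsilon=0$. Let $q$ be the least of these masses, and let $N=\lceil\Lambda/\delta^{\inf}\rceil$.

With probability at least $q^N$, every arc that $\pi$ crosses during its first $N$ steps has its cost in this range. On that event, either $X_\pi\ge N\delta^{\inf}\ge\Lambda$ or $X_\pi\ge(1-\epsilon/\Lambda)(M_i+r_{ij})$. In both cases $X_\pi\ge M_i+r_{ij}-\epsilon$. A path from $i$ in $\mathcal T_{+\infty}$ never costs more than $M_i$. So (5) gives the claim with $Q(\epsilon)=q^{-N}$. ∎

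**Lemma 2.** *Let $(x_n)$ be a $\lambda$-sequence and let $W>1$. For all large $n$, every arc that is competitive at some point of $[x_n+1,x_n+W]$ belongs to $\mathcal T_\lambda$.*

*Proof.* Suppose not. Along a subsequence, a fixed arc $(i,j)$ with $r=r_{ij}>0$ is competitive at $x_n'=x_n+t_n$, where $t_n$ converges to a limit in $[1,W]$. Let $\pi_n$ be a strategy as in (5), and let $P$ be a path from $i$ to $d$ in $\mathcal T_\lambda$.

The ratio $\theta_x(a,b,c)$ is monotone in each of $a,b,c$. The limit in (2) is continuous and invariant under translation of $(a,b,c)$. Hence (2) holds along $(x_n')$ for all $0\le a<b<c$.

*The case $\lambda=+\infty$.* Lemma 1 gives $\theta_{x_n'}(0,M_i,M_i+r/2)\ge1/Q(r/2)$, contradicting (2).

*The case $\lambda=-\infty$.* For each arc $a$, the probability of a cost less than $w_a+r/(3|\mathcal V|)$ is positive and lower semicontinuous on the compact set $\mathcal P_a$. So there is $q>0$ such that, under every $\nu$, we have $X_P\le M_i+r/3$ with probability at least $q$. Also $X_P\le\Lambda$ always.

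Choose each $p_a$ with support in $[(1-r/(3\Lambda))w_a,\infty)$. Under $\mathbf p$ we have $X_{\pi_n}\ge M_i+2r/3$. Now (5) gives
$$\theta_{x_n'}(M_i+r/3,\ M_i+2r/3,\ \Lambda)\le1-q,$$
contradicting (2).

*The case of finite $\lambda$.* The monotone functions $t\mapsto e_\lambda(1)\,g[x_n',x_n'+t]/g[x_n',x_n'+1]$ converge to $e_\lambda$ pointwise, hence uniformly on compact subsets of $[0,\infty)$. The identity $e_\lambda(v+c)=e_\lambda(v)+e^{\lambda v}e_\lambda(c)$ gives
$$\mathbb E_{c\sim p}[e_\lambda(v+c)]=e_\lambda(v+\mathrm{CE}_\lambda(p)).\tag{6}$$
Therefore $\mathbb E_\nu[e_\lambda(X_P)]\le e_\lambda(M_i)$ for every $\nu$. By compactness, choose $\mathbf p$ attaining every weight $w_a$. For each fixed $D>0$, monotonicity of $g$ and (5) give
$$\mathbb E_{\mathbf p}[e_\lambda(X_{\pi_n}\wedge D)]\le e_\lambda(M_i)+o(1).\tag{7}$$

Write $X=X_{\pi_n}$. Let $S_k$ be the cost of the first $k$ arcs and $i_k$ the node then reached. By (6), $Y_k=e_\lambda(S_k+M_{i_k})$ is a submartingale under $\mathbf p$, and $\mathbb E Y_1=e_\lambda(M_i+r)$.

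For $0<b\le D$, let $\tau\ge1$ be the first $k$ with $i_k=d$ or $S_k>b$. This stopping time is bounded. If $X\le b$, then $Y_\tau=e_\lambda(X)$. If $X>b$, then $Y_\tau\le e_\lambda(b+\Lambda)=e_\lambda(b)+e^{\lambda b}e_\lambda(\Lambda)$. Optional stopping yields
$$e_\lambda(M_i+r)\le\mathbb E[e_\lambda(X\wedge D)]+e_\lambda(\Lambda)\,e^{\lambda b}\,\mathbb P(X>b).$$
Average this over $b\in(0,D)$. Since $\int_0^De^{\lambda b}\mathbb P(X>b)\,db=\mathbb E[e_\lambda(X\wedge D)]$, we get
$$e_\lambda(M_i+r)\le\bigl(1+e_\lambda(\Lambda)/D\bigr)\,\mathbb E[e_\lambda(X\wedge D)].$$
For $D$ large enough, this contradicts (7) as $n\to\infty$. ∎

For a positive integer $R$, define the *profile* of a non-decreasing function $u$ at $y$ by
$$\phi^u_y(z)=\frac{u[y-R,y-R+z]}{u[y-R,y]},\qquad0\le z\le R.$$
Call $y$ *regular* if $u$ is continuous at $y-R+z$ for every dyadic $z\in[0,R]$. All but countably many $y$ are regular.

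**Lemma 3.** *Let $a<b$, and let $u:(a-R,b)\to\mathbb R$ be non-decreasing, with*
$$u(y-)>u((y-R)+)\qquad\text{for all }y\in(a,b).\tag{8}$$
*Suppose that, for each dyadic $z\in[0,R]$, the value $\phi^u_y(z)$ is the same at all regular $y\in(a,b)$. Then $u=\alpha+\beta e_\lambda$ on $(a-R,b)$, with $\alpha,\lambda\in\mathbb R$ and $\beta>0$.*

*Proof.* Let $\mu_y$ be the Stieltjes measure of $z\mapsto u(y-R+z)$ on $(0,R)$. It is nonzero by (8). The measures at regular points are proportional to each other.

Fix a regular $y_0$ and $\chi_0\in C_c^\infty(0,R)$ with $\mu_{y_0}(\chi_0)=1$. For every regular $y$ and every $\chi\in C_c^\infty(0,R)$,
$$\mu_y(\chi)=\mu_y(\chi_0)\,\mu_{y_0}(\chi).$$
The map $y\mapsto\mu_y(\chi)$ is smooth, with derivative $-\mu_y(\chi')$. So the identity holds for all $y\in(a,b)$. Differentiating at $y_0$ gives $-\mu_{y_0}(\chi')=\lambda\mu_{y_0}(\chi)$, where $\lambda=-\mu_{y_0}(\chi_0')$.

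Thus $\mu_{y_0}'=\lambda\mu_{y_0}$ in the sense of distributions, and $du=\beta e^{\lambda t}dt$ on $(y_0-R,y_0)$ for some $\beta>0$. These intervals cover $(a-R,b)$, and the constants agree on overlaps. ∎

## Appendix B. Proof of Theorem 1

### B.1. Case 1

Each arc costs at least $\delta^{\inf}$, so it suffices to bound the overrun.

Suppose first that $(x_n)$ is a $\lambda$-sequence. Apply Lemma 2 with $W=1+\Lambda$, and take $n$ so large that also $x_n$ exceeds the initial overrun. If the overrun ever reaches $x_n+1$, it first does so at a value at most $x_n+1+\delta^{\sup}$. From there the strategy follows $\mathcal T_\lambda$, and it arrives by overrun $x_n+W$.

Suppose next that $g$ is constant on intervals $[a,a+\Lambda]$ with $a$ arbitrarily large. Take such an $a$ beyond the initial overrun. When the overrun first reaches $a$, any simple path guarantees the least possible loss $g(a)$. An optimal strategy therefore ends almost surely in the set $\{g=g(a)\}$, which is bounded by Assumption 1.

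It remains to treat barriers when $g[y-\Lambda,y]>0$ for all large $y$. Use the weights for $\lambda=+\infty$, and call $y=x+M_i$ the *potential* of the state $(i,x)$. Crossing $(i,j)$ raises the potential by at most $r_{ij}$.

Choose $\sigma>0$ so that every positive $r_{ij}$ is at least $4\sigma$. Definition 2 gives $\eta<\sigma$ and a large $z$, beyond the initial potential, such that
$$\rho_\Lambda(z,\eta)>Q(\eta),\qquad\rho_\Lambda(z',\sigma)>Q(\sigma),\qquad\text{where }z'=z+2\eta.$$
We claim that the potential never exceeds $z'$. Otherwise some competitive arc has $y\le z'<y+r_{ij}$. Then $r_{ij}\ge4\sigma$ and $x>z'-\Lambda$. If $y\le z$, Lemma 1 gives
$$g[z,z+\eta]\le g[x,y+r_{ij}-\eta]\le Q(\eta)\,g[x,y]\le Q(\eta)\,g[z-\Lambda,z].$$
If $y>z$, then $y+r_{ij}-\sigma>z'+\sigma$, and Lemma 1 gives
$$g[z',z'+\sigma]\le g[x,y+r_{ij}-\sigma]\le Q(\sigma)\,g[z'-\Lambda,z'].$$
Both contradict the choice of $z$. This proves Case 1. ∎

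### B.2. Case 2

Assume that $g$ has no CARA sequence and no barriers. We first construct a random delay that can carry the traveler across steep rises of $g$. We then construct a finite menu of exits, none of which stays best for long. Finally we assemble the graph.

Fix $L,C,\sigma$ for which Definition 2 fails. It still fails if $L$ is increased or $\sigma$ is decreased. The intervals on which $g$ is constant have bounded length, since otherwise (3) would hold with both ratios infinite. So we may assume that $\sigma\le1$, that $L\ge2$ is an integer, and that $g$ is non-constant on every closed interval of length $L-1$.

For $y\ge L$ we then have $g[y-L,y]\ge g[\lfloor y\rfloor-L+1,\lfloor y\rfloor]>0$. So this increment is bounded away from zero on bounded sets. Put
$$\ell=\sigma/2,\qquad R=L+1,\qquad m(y)=g[y-R,y].$$
Call $y\ge L$ *calm* if $\rho_L(y,2\ell)\le C$. The failure of Definition 2 implies that, for $0<\eta<2\ell$,
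$$K(\eta):=\sup\bigl(\{0\}\cup\{\rho_L(y,\eta):\ y\ge L,\ y+2\eta\text{ is not calm}\}\bigr)<\infty.\tag{9}$$

**Lemma 4.** *There are a set $S\subset[R,\infty)$, a strictly positive probability density $\psi$ on $(0,\ell)$, and a constant $C_1$ such that:*

1. *$\int_0^\ell g[y-R,y+\xi]\,\psi(\xi)\,d\xi\le C_1m(y)$ for all $y\in S$;*
2. *the interior of $S$ meets $(a,a+\ell)$ for every $a\ge R$.*

*Proof.* Let $S$ consist of the $y\ge R$ such that either $[y-\ell,y]$ contains a calm point, or $(y,y+\ell-1/y)$ contains none.

If $(a,a+\ell)$ contains a calm point $c$, then $(c,a+\ell)\subset S$. If it contains none, then $S$ contains every $y>a$ with $y-1/y<a$. This proves part 2.

For part 1, we show that
$$\Phi(\xi)=\sup_{y\in S}\frac{g[y-R,y+\xi]}{m(y)}$$
is finite for each $\xi\in(0,\ell)$. If $c\in[y-\ell,y]$ is calm, then
$$g[y,y+\xi]\le g[c,c+2\ell]\le C\,g[c-L,c]\le C\,m(y).$$

For the other points of $S$, fix an integer $k$ such that $\eta=\xi/k$ satisfies $\xi+\eta<\ell$. Suppose that $y$ is so large that $\xi+\eta<\ell-1/y$. Then none of the points $y+(l+2)\eta$, $0\le l<k$, is calm. By (9),
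$$g[y-R,y+(l+1)\eta]\le(1+K(\eta))\,g[y-R,y+l\eta]\qquad(0\le l<k).$$
So the ratio defining $\Phi(\xi)$ is at most $(1+K(\eta))^k$. The remaining $y$ lie in a bounded set, where the ratio is bounded too.

The function $\Phi$ is thus finite, non-decreasing and at least $1$. Taking $\psi$ proportional to $1/\Phi$ proves part 1. ∎

Write $\phi_y=\phi^g_y$ and $Z_n=[0,R]\cap2^{-n}\mathbb Z$. Call an interval $[a,b]$ *$n$-tame* if $b-a=1/n$ and
$$g[a-R,b+\ell]\le n\,g[b-R,a].$$

**Lemma 5.** *There is an integer $n\ge R$ with the following property. For every $x\ge n$, there are $n$-tame intervals $I,I'\subset[x,x+n]$ and $z\in Z_n$ such that $|\phi_y(z)-\phi_{y'}(z)|\ge1/n$ for all $y\in I$ and $y'\in I'$.*

*Proof.* Suppose that, for each $n\ge R$, the property fails at some $x_n\ge n$. For a given $a>0$, put
$$u_n(t)=\frac{g_n[a-R,t]}{g_n[a-R,a]}.$$

*Claim.* Let $b>a$. Suppose that along a subsequence $u_n$ converges pointwise on $[a-R,b+\ell]$ to a finite function $u$ satisfying (8). Then $u=\alpha+\beta e_\lambda$ on $(a-R,b)$, with $\beta>0$.

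To prove this, let $y\in(a,b)$ be regular for $u$, and set $I_n=[x_n+y,x_n+y+1/n]$. By monotonicity, $u_n(t_n)\to u(t)$ whenever $t_n$ tends to an interior continuity point $t$ of $u$. So, for dyadic $z$, the profile of $g$ at $z$ tends to $\phi^u_y(z)$ uniformly over $I_n$.

Moreover, $u_n[y-R,y+1/n+\ell]$ is bounded, while $u_n[y+1/n-R,y]\to u[y-R,y]>0$. Hence $I_n$ is $n$-tame for large $n$. Two regular points with different profiles at a dyadic $z$ would therefore contradict the choice of $x_n$. Lemma 3 now proves the claim.

Let $\eta=\ell/2$. We distinguish two possibilities.

*(i) For some $t>0$, the sequence $\rho_R(x_n+t,\eta)$ is unbounded.* Pass to a subsequence on which it tends to infinity, and take $a=t+\ell$. Since $\rho_L\ge\rho_R$, (9) shows that $x_n+a$ is calm for large $n$. So $0\le u_n\le1+C$ on $[a-R,a+2\ell]$. Let $u$ be a Helly limit.

We have $u(a)=1$. Also $u=0$ on $[a-R,t]$, because $u_n(t)\le1/\rho_R(x_n+t,\eta)$. Since $a+\ell-R<t$, condition (8) holds with $b=a+\ell$. The claim makes $u$ strictly increasing on $(a-R,b)$, a contradiction.

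*(ii) For every $t>0$, the sequence $\rho_R(x_n+t,\eta)$ is bounded.* Advancing in steps of $\eta$ gives
$$g_n[a-R,c]=O(g_n[a-R,a])\qquad\text{for all }0<a<c.$$

Suppose that $g_n[a-R+h,a]/g_n[a-R,a]$ does not tend to zero, for some $a>0$ and $h\in(0,1]$. Then $u_n$ has a finite Helly limit $u$ on $[a-R,\infty)$ with $u(a)>u(a-R+h)$. Thus (8) holds with $b=a+h$. Whenever (8) holds for some $b$, the claim makes $u$ strictly increasing on $(a-R,b)$, so (8) also holds for $b+1$. By induction, $u=\alpha+\beta e_\lambda$ on $(a-R,\infty)$. A subsequence of $(x_n+a)$ is then a CARA sequence, a contradiction.

So all these ratios tend to zero. Take $a=v+R$ and recall that $R\ge2$. For all $v>0$ and $h\in(0,1]$, we find that $g_n[v,v+h]>0$ for large $n$ and
$$g_n[v+h,v+2h]=o(g_n[v,v+h]).$$
Iterating gives $g_n[v+h,c]=o(g_n[v,v+h])$ for every $c>v+h$. Hence $(x_n)$ is a $(-\infty)$-sequence, again a contradiction. ∎

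Fix this $n$, and write $Z=Z_n$. For probability vectors $p^k$ on $Z$, let
$$G_k(y)=\sum_{z\in Z}p^k(z)\,g(y-R+z)=g(y-R)+m(y)\,\langle p^k,\phi_y\rangle.$$
The next proof uses the idea behind the spherical scoring rule (see Gneiting and Raftery 2007).

**Lemma 6.** *There are $\gamma>0$, $\Delta\in(0,1/2]$, and finitely many probability vectors $p^k$ on $Z$ with $p^k(0)\ge1/2$, such that the following holds. For every $k$ and every $x\ge n$, the interval $[x,x+n]$ contains an open interval $U$ of length $\Delta$ on which*
$$\min_{k'}G_{k'}(y+\Delta)\le G_k(y)-\tfrac\gamma2\,m(y),\qquad g[y+\Delta-R,y+\Delta+\ell]\le n\,m(y).\tag{10}$$

*Proof.* In the hyperplane $\sum_zp(z)=1$, take a closed Euclidean ball $\mathcal B$ of positive radius that consists of probability vectors with $p(0)\ge1/2$. Let
$$F=\{\phi\in[0,1]^Z:\ \phi(0)=0,\ \phi(R)=1\}.$$
For $\phi\in F$, the function $\langle\cdot,\phi\rangle$ has a unique minimizer on $\mathcal B$. This minimizer determines $\phi$ up to a positive affine transformation, and so it determines $\phi$ within $F$.

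By compactness, there is therefore $\gamma>0$ with this property: if $p\in\mathcal B$ and $\phi,\phi'\in F$ satisfy $\|\phi-\phi'\|_\infty\ge1/n$, then $p$ misses the minimum by at least $2\gamma$ for $\phi$ or for $\phi'$. Let $(p^k)$ be a finite $\gamma$-net of $\mathcal B$ in the norm $\|\cdot\|_1$.

Given $k$ and $x$, take $I,I'$ from Lemma 5. The inequality
$$\min_{k'}G_{k'}(y)\le G_k(y)-\gamma\,m(y)\tag{11}$$
cannot fail both at a point of $I$ and at a point of $I'$. So it holds throughout one of them, say $[a,b]$.

Let $N=\lceil2n|Z|/\gamma\rceil$ and $\Delta=1/(2nN)$. Cut $[a,b]$ into $N$ pieces $[c,c+2\Delta]$. The sum of $g[c-R+z,c+2\Delta-R+z]$ over all pieces and all $z\in Z$ is at most
$$|Z|\,g[a-R,b]\le n|Z|\,g[b-R,a].$$
So for some piece, each of these increments is at most $\frac\gamma2g[b-R,a]$. Take $U=(c,c+\Delta)$ for that piece.

For $y\in U$ we have $g[b-R,a]\le m(y)$. Hence $G_{k'}(y+\Delta)\le G_{k'}(y)+\frac\gamma2m(y)$ for all $k'$. Together with (11), this gives the first inequality in (10). The second follows from tameness, since $y+\Delta\in[a,b]$. ∎

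**The instance.** Set $J=\lceil2(n+1)/\ell\rceil+1$ and $\delta=\Delta/(J+1)$. Choose $\epsilon\in(0,1)$ with
$$J\epsilon C_1<\tfrac12,\qquad J\epsilon n<\tfrac\gamma2.\tag{12}$$
The graph has a hub $s$ at level $0$ and, for each $k$, a branch of nodes $(k,1),\dots,(k,J)$ at levels $1,\dots,J$. Its arcs are as follows.

- *Forward arcs* $s\to(k,1)$ and $(k,j)\to(k,j+1)$ cost $\delta+\xi$. The *delay* $\xi$ is $0$ with probability $1-\epsilon$, and is otherwise drawn from $\psi$.
- *Return arcs* $(k,J)\to s$ cost $\delta$.
- *Side exits* $(k,j)\to d$, for $j<J$, cost $R+1-j\delta$.
- *End exits* $(k,J)\to d$ cost $1-J\delta+z$, where $z$ is drawn from $p^k$.

At level $j$ with overrun $x$, define the *position* $y=x+R+1-j\delta$. A forward arc adds $\xi$ to the position, and a return arc adds $\Delta$. A side exit has loss $g(y)$. The end exit of branch $k$ has expected loss $G_k(y)\le g(y)-m(y)/2$. The trip starts at $(s,n)$.

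**Exits that are not optimal.** From the hub, or from a node $(k,j)$ with $j<J$, consider the following plan. Advance along branch $k$. Exit right after the first nonzero delay, or at the end of the branch if there is none. A nonzero delay occurs with probability at most $J\epsilon$, and $G_k(y)\ge g(y-R)$. So from position $y$, the plan has expected loss at most
$$G_k(y)+J\epsilon\int_0^\ell g[y-R,y+\xi]\,\psi(\xi)\,d\xi.\tag{13}$$

If $y\in S$, Lemma 4 and (12) show that (13) is less than $g(y)$. So a side exit is not optimal at a position in $S$.

Now suppose that the traveler is at $(k,J)$, at a position $y$ satisfying (10). Return to the hub and apply the plan on the branch $k'$ that attains the minimum in (10). By (12) and (13), the expected loss is at most
$$G_k(y)-\tfrac\gamma2m(y)+J\epsilon n\,m(y)<G_k(y).$$
So the end exit is not optimal at such a position.

**Returning to the hub.** Suppose that the traveler is at the hub at position $y_0$ and chooses branch $k$. Let $U\subset[y_0+1,y_0+1+n]$ be given by Lemma 6, and fix $y^*\in U$.

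By Lemma 4, the intervals $(y,y+\ell)$ with $y\in\operatorname{int}S\cap(y_0,y^*)$ cover $[y_0+\ell,y^*]$. Take a finite subcover. Its left endpoints, together with $y_0$ and $y^*$, form an increasing chain with all gaps less than $\ell$.

Delete intermediate points for as long as this property is preserved. Any two consecutive gaps then sum to at least $\ell$, so there are at most $J$ gaps. An intermediate point remains, because $y^*-y_0>\ell$. By inserting points next to it, we obtain
$$y_0<y_1<\dots<y_J,\qquad y_j-y_{j-1}<\ell,\qquad y_1,\dots,y_{J-1}\in\operatorname{int}S,\qquad y_J\in U.$$

These conditions define a nonempty open set of tuples $(y_1,\dots,y_J)$. Since $\psi>0$ on $(0,\ell)$, the $J$ delays of the branch produce such a tuple with positive probability. On that event, an optimal strategy almost surely declines every exit and returns to the hub.

Thus every visit to the hub is followed by another with positive conditional probability. Induction on the number of visits proves Case 2. ∎

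## Appendix C. Proof of Theorem 2

**Sufficiency.** Suppose that loops occur from initial overruns $x_n\to\infty$. Pass to a subsequence such that $(x_n-1)$ is a $\lambda$-sequence. By Lemma 2 with $W=1+\Lambda$, optimal strategies from overrun $x_n$ follow the acyclic graph $\mathcal T_\lambda$ for large $n$. This is a contradiction.

**Necessity.** Assume that all nominal instances with three nodes are eventually loop-free.

*Step 1: a test.* Let $A,B$ be finitely supported positive random variables, let $h,\delta>0$, and let $\epsilon\in(0,1)$. Take nodes $s,s',d$ with these costs:

- $s\to d$ costs $B$, and $s'\to d$ costs $A$;
- $s'\to s$ costs $\delta$;
- $s\to s'$ costs $h+\delta$ with probability $\epsilon$, and $\delta$ otherwise.

Write $\bar A(x)=\mathbb E[g(x+A)]$, and similarly $\bar B$. For all large $x$,
$$(1-\epsilon)\bar A(x+\delta)+\epsilon\bar B(x+h+2\delta)\le\bar B(x)\quad\Longrightarrow\quad\bar A(x+h+\delta)<\bar B(x+h+2\delta).\tag{14}$$
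Indeed, consider the strategy that goes to $s'$, and returns to exit from $s$ exactly when it was delayed. If (14) fails, this strategy is at least as good as both simple paths, so some optimal strategy has a loop.

Adding a constant to both $A$ and $B$ only shifts $x$. So (14) also holds when $A$ and $B$ take arbitrary real values. Taking $A=B=0$ shows that, for every $t>0$, we have $g[x,x+t]>0$ for large $x$.

Now let $x_n\to\infty$. Pass to a subsequence along which $\theta(a,b,c)=\lim\theta_{x_n}(a,b,c)$ exists for all rational $a<b<c$, of any sign. If $\theta\equiv0$ or $\theta\equiv1$, monotonicity in $a,b,c$ shows that we have a $(+\infty)$-sequence or a $(-\infty)$-sequence. So assume that $\theta(a_0,b_0,c_0)>0$ and $\theta(a_1,b_1,c_1)<1$ for two rational triples.

*Step 2: a finite limit function.* Take rational $a<b<c$ and rational $h,\delta>0$ with $h+2\delta\le c-b$. Suppose that $0<q<q+\epsilon<\theta(a,b,c)$. Let $B=b$. Let $A=c-\delta$ with probability $q$, and $A=a-\delta$ otherwise.

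The premise of (14) holds at $x_n$ for large $n$. Its conclusion gives $\theta(a+h,b+h+2\delta,c+h)\ge q$. Let $q$ increase to $\theta(a,b,c)$, and iterate in small equal steps. We obtain
$$\theta(a+h,b+h+\delta,c+h)\ge\theta(a,b,c)\qquad\text{for all rational }h>0,\ 0<\delta<c-b.\tag{15}$$

With $\delta=(c_0-b_0)/2$ and $h=k\delta$, (15) gives $\theta(a_0+k\delta,\,c_0+(k-1)\delta,\,c_0+k\delta)>0$ for all $k\ge1$. By induction,
$$g_n[a_0,c_0+k\delta]=O(g_n[a_0,c_0]).$$
With $\delta=(b_1-a_1)/2$ and $h=k\delta$, it gives $\theta(a_1-k\delta,\,a_1-(k-1)\delta,\,c_1-k\delta)\le\theta(a_1,b_1,c_1)<1$. By induction,
$$g_n[a_1-k\delta,c_1]=O(g_n[a_1,c_1]).$$

Choose $v$ such that $(-v,v)$ contains both triples. The functions $t\mapsto g_n[-v,t]/g_n[-v,v]$ are then pointwise bounded on $\mathbb R$. Along a subsequence they converge to a non-decreasing function $u$ with $u(-v)=0$ and $u(v)=1$.

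*Step 3: the limit is linear or exponential.* For an integer $R>2v$, condition (8) holds on $(a,b)=(v,R-v)$. Suppose that two regular points $y<y'$ of this interval have different profiles at a dyadic $z$. Choose $q$ strictly between the two values.

Consider the constant $z-R$, and the random variable equal to $0$ with probability $q$ and to $-R$ otherwise. The criteria $\mathbb E[u(y+\cdot)]$ and $\mathbb E[u(y'+\cdot)]$ rank these two strictly, in opposite orders. Let $A$ be the one with the smaller loss at $y$, let $B$ be the other, and set $h=y'-y$.

By regularity, we can fix $\delta$ and $\epsilon$ so small that (14) fails at $x=x_n+y$ for all large $n$. This is a contradiction. Lemma 3 therefore gives $u=\alpha+\beta e_\lambda$ on $(v-R,R-v)$. Since $R$ is arbitrary, the subsequence is a $\lambda$-sequence. ∎

## Appendix D. Proof of Theorem 3

Suppose that every sequence tending to infinity is a $\lambda$-sequence. If an arc outside $\mathcal T_\lambda$ were competitive at points $x_n\to\infty$, Lemma 2 applied to $(x_n-1)$ would give a contradiction. So every instance eventually follows $\mathcal T_\lambda$.

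Conversely, suppose that every nominal instance with three nodes eventually follows some acyclic subgraph. By Theorem 2, every sequence tending to infinity has a CARA subsequence.

Let $\lambda\ne\lambda'$, and let $A$ take two positive values. Its certainty equivalent is strictly increasing in the index over $[-\infty,\infty]$. Choose a constant $B$ strictly between $\mathrm{CE}_\lambda(A)$ and $\mathrm{CE}_{\lambda'}(A)$. Use the graph of Appendix C, giving both arcs between $s$ and $s'$ a sufficiently small deterministic cost. Then one of $\mathcal T_\lambda,\mathcal T_{\lambda'}$ is the path $s\to s'\to d$, and the other is $s'\to s\to d$.

If a $\lambda'$-sequence exists, Lemma 2 shows that optimal strategies follow $\mathcal T_{\lambda'}$ from some arbitrarily large overruns. So this instance does not eventually follow $\mathcal T_\lambda$. If a $\lambda$-sequence exists as well, the instance eventually follows no acyclic subgraph.

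Hence all CARA sequences have the same index, and this index is $\lambda$ if all instances eventually follow $\mathcal T_\lambda$. Every sequence tending to infinity has a subsequence with this index, so (2) holds along every such sequence. ∎

## Appendix E. Proof of Corollary 1 and verification of Example 1

**Corollary 1.** Here $g$ is convex and $g'$ is eventually positive.

Suppose that $\limsup g'(x+1)/g'(x)=\infty$. Given $L,C,\sigma$, choose $\eta\in(0,\sigma)$ with $\sigma/(2\eta)>C$. There are $y_n\to\infty$ with $g'(y_n+\eta/2)/g'(y_n)\to\infty$. Then
$$\rho_L(y_n,\eta)\ge\frac{\eta\,g'(y_n+\eta/2)}{2L\,g'(y_n)}\to\infty,\qquad\rho_L(y_n+2\eta,\sigma)\ge\frac{\sigma\,g'(y_n+2\eta)}{L\,g'(y_n)+2\eta\,g'(y_n+2\eta)}\to\frac{\sigma}{2\eta}.$$
So $g$ has barriers.

Suppose instead that $g'(x+1)\le\kappa\,g'(x)$ for large $x$. Then eventually $\rho_1(x,1)\le\kappa^2$ and $1/(1+\kappa^2)\le\theta_x(1,2,3)\le1/2$. So there are no barriers, and any CARA sequence has an index in $[0,\infty)$.

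When convex functions converge to a differentiable function on an open interval, their derivatives converge too. Thus, if $(x_n)$ is a $\lambda$-sequence, $(x_n+2)$ satisfies the second condition of the corollary. Conversely, that condition gives (2) by dominated convergence. This proves the equivalence.

If $\limsup x^{-1}\log g(x)=\infty$, the ratio $g'(x+1)/g'(x)$ cannot stay bounded. If $\liminf x^{-1}\log g(x)=0$, then $g'(x)\le g(x+1)-g(0)$ gives $\liminf x^{-1}\log g'(x)\le0$. Since $\log g'$ is non-decreasing, for each $n$ there is then $x_n\ge n$ with
$$0\le\log g'(x_n+n)-\log g'(x_n)\le1/n.$$
This gives the second condition with $\lambda=0$. ∎

**Example 1.** In the first three rows, $g''/g'$ tends to $0$, $1$ and $+\infty$ respectively. In the fourth row, $(x_n)$ is a $\lambda$-sequence whenever $\sin\log(1+x_n)\to\lambda$, and every $\lambda\in[-1,1]$ occurs.

For $x+\lfloor\sqrt x\rfloor$, the sequence $(n^2)$ is a $0$-sequence. Along $(n^2-2)$, the ratios at $(1,2,3)$ and $(3,4,5)$ tend to $2/3$ and $1/2$. So that sequence has no CARA subsequence.

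For the convex loss $e^x(3+\sin x)$, the ratio $g'(x+t)/g'(x)$ is continuous and periodic in $x$. It is not an exponential in $t$ for any $x$. So both conditions of Corollary 1 fail.

The two step functions have no CARA sequence, because one of any two adjacent increments of length $1/3$ vanishes. Definition 2 fails for them with $L=C=1$ and $\sigma=1/4$, because the increments $g[y,y+\eta]$ and $g[y+2\eta,y+2\eta+\sigma]$ cannot both be positive. ∎

## Appendix F. Proofs of Propositions 1 and 2

**Proposition 1.** Appendix B.1 handles CARA sequences, and also the case where $g$ is constant on arbitrarily distant intervals of length $\Lambda$. In the remaining case, use the weights for $\lambda=+\infty$. Let $x_l$ and $y_l$ be the overrun and the potential after $l$ arcs. Put $N=1+(\Lambda+1)/\delta^{\inf}$, and choose a large $z\ge y_0$ with $\rho_\Lambda(z,1)>Q(0)^N$.

Suppose that the potential first exceeds $z+1$ at step $k'$. Let $k<k'$ be the last earlier step with $y_k\le z$. For $k\le l<k'$ we have $z-\Lambda<x_l\le z+1$, so $k'-k\le N$. For these $l$, Lemma 1 with $\epsilon=0$ gives
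$$g[z-\Lambda,y_{l+1}]\le Q(0)\,g[z-\Lambda,y_l].$$
Hence $g[z-\Lambda,z+1]\le Q(0)^Ng[z-\Lambda,z]$, a contradiction. This proves Case 1.

For Case 2, there are $L,C$ with $\rho_L(y,1)\le C$ for all large $y$. So Definition 2 fails with $\sigma=1$. In Appendix B.2, all large points are then calm and belong to $S$.

Replace $\psi$ by the point mass at $h=(\Delta\wedge\ell)/2$. Take $C_1=\Phi(h)$ and $J=\lceil(n+1)/h\rceil$, choose $\delta$ and $\epsilon$ as before, and start from a sufficiently large overrun. The estimates on the exits are unchanged. One of the positions $y_0+lh$, $0\le l\le J$, lies in $U$, and it is reached at the end of the branch with positive probability. The proof concludes as before. ∎

**Proposition 2.** For necessity, use instances with two disjoint routes from $s$ to $d$. They show that, for finitely supported $A,B$ with $\mathbb EA<\mathbb EB$, we have $\bar A(x)<\bar B(x)$ for large $x$. Comparing constants gives $g[x,x+c]>0$ for each $c>0$ and large $x$. Comparing the constant $b\in(0,c)$ with lotteries on $\{0,c\}$ gives $g[x,x+b]/g[x,x+c]\to b/c$. This implies (4).

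For sufficiency, we use the uniform convergence theorem for the class $\Pi$ (Bingham et al. 1987, Section 3.1). It states that if $g$ is measurable, $g[x,x+1]$ is eventually positive, and (4) holds, then (4) holds uniformly for $t$ in compact subsets of $[0,\infty)$.

Consequently, for all large $x$, we have $g(x+t)>g(x)$ for $t\in[1,2]$. It follows that $g(x+t)\ge g(x)$ for all $t\in[1,\infty]$. For each $D>0$, we obtain
$$\frac{g[x,x+t]}{g[x,x+1]}\ge t\wedge D-o(1)\qquad\text{uniformly in }t\in[0,\infty].$$
Together with locally uniform convergence, this yields (7) with $\lambda=0$ for any arc that is competitive at points tending to infinity. The rest of the proof of Lemma 2 does not involve $g$, and it shows that such an arc belongs to $\mathcal T_0$. ∎
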